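\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title{Finsler metrics projectively equivalent to affine connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in dimension at least three, a Finsler metric with the unparametrized geodesics of an affine connection is the sum of a Riemannian metric and a closed 1-form, unless its geodesic flow has a non-constant smooth integral. This applies to all Douglas metrics of negative flag curvature on closed manifolds. On closed surfaces we reach the same conclusion for non-flat, area-preserving connections of nonpositive Ricci curvature.
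\end{abstract}

\maketitle

\section{Introduction}

A Finsler metric $F$ is \emph{projectively equivalent} to a torsion-free affine connection $\nabla$ if the two have the same oriented geodesics up to parametrization. Such metrics are called \emph{Douglas metrics} \cite{BM}. The obvious examples are $F=\sqrt g+\beta$, with $g$ Riemannian and $\beta$ a closed 1-form. There are many others, including all Berwald metrics and all smooth solutions of Hilbert's fourth problem. We show that the others can only occur in the presence of a conservation law.

Throughout, $M$ is a connected manifold of dimension $n$, and all data are $C^\infty$. Finsler metrics are strongly convex and need not be reversible. An \emph{integral} is a smooth function on $TM\setminus0$ that is positively homogeneous of degree $0$ and constant along geodesics. This notion does not depend on how the geodesics are parametrized.

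\begin{thm}\label{T1}
Let $n\ge3$ and let $F$ be projectively equivalent to $\nabla$.
\begin{enumerate}
\item If every integral is constant on $T_xM\setminus0$, then $F|_{T_xM}$ is the sum of a Euclidean norm and a linear form.
\item If every integral is constant, then there is a Riemannian metric $g$ such that the Finsler metrics projectively equivalent to $\nabla$ are exactly those of the form $\lambda\sqrt g+\beta$, with $\lambda>0$ constant and $\beta$ a closed 1-form.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
Let $F$ be a Douglas metric on a closed manifold of dimension $n\ge3$. Suppose that its geodesic flow has a dense orbit, or that its flag curvature is nonpositive everywhere and negative for all flags at one point. Then $F=\sqrt g+\beta$ with $g$ Riemannian and $\beta$ closed.
\end{cor}

The first alternative covers Anosov geodesic flows. By \cite{CGR} it also covers metrics without conjugate points whose universal cover is a uniform visibility manifold.

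The next theorem includes surfaces, and its hypothesis involves only the connection. Write $R_v$ for the endomorphism of $T_xM/\R v$ induced by $w\mapsto R(w,v)v$. For $n=2$ it is multiplication by $\Ric(v,v)$.

\begin{thm}\label{T2}
Let $\nabla$ be a torsion-free connection on a closed manifold of dimension $n\ge2$. If $n=2$, assume that $\nabla$ preserves an area density. Suppose that the eigenvalues of all $R_v$ have nonpositive real part, and that at least one $R_v$ is invertible. If some Finsler metric is projectively equivalent to $\nabla$, then so is a Riemannian metric $g$, and every such Finsler metric has the form $\lambda\sqrt g+\beta$ with $\lambda>0$ constant and $\beta$ closed.
\end{thm}

A closed surface of negative Euler characteristic carries no flat torsion-free connection \cite{Ben}. On such a surface the curvature hypothesis therefore reduces to $\Ric\le0$.

Our starting point is the theorem of Lang \cite{Lang} that projectively equivalent real-analytic Finsler metrics on these surfaces differ by a scaling and a closed 1-form. His proof builds an integral from the two metrics and shows that it is constant. This strategy goes back to Matveev and Topalov \cite{MT}, and it was carried to Finsler metrics of higher dimension by \'Alvarez Paiva \cite{AP} and Bucataru \cite{Buc}. In all these works two metrics are given. Here there is only one, and the Riemannian metric has to be found.

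For Berwald metrics, where the \emph{parametrized} geodesics are affine, Szab\'o \cite{Sz} found it by averaging. Parallel transport does not preserve a general Douglas metric, so his argument is not available. The closest results we know concern special curvature. Mo and Shen \cite{MS} proved that a negatively curved metric of scalar flag curvature on a closed manifold of dimension at least three is of Randers type. Metrics with the geodesics of a Euclidean or hyperbolic space form are studied in \cite{APB,AP}. Mettler and Paternain \cite{MP} proved that a closed convex projective surface with a compatible Weyl connection is hyperbolic. Our theorems do not assume that the projective Weyl curvature vanishes.

Two questions are not settled here. We do not know whether Corollary \ref{C} holds for $n=2$. We also do not prove a purely topological analogue of Lang's theorem in higher dimension.

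The proofs rest on four statements. Fix a positive density on $M$. A reversible Finsler metric can then be written as
\begin{equation}\label{crofton}
F(x,v)=\int_{S^{n-1}}|p(v)|\,f(x,p)\,dp ,
\end{equation}
where the \emph{Crofton density} $f\colon T^*M\setminus0\to\R$ is smooth, even and homogeneous of degree $-n-1$. It may change sign. This representation is the basis of Pogorelov's solution of Hilbert's fourth problem \cite{Pog}; see Section \ref{S2}.

Let $V$ be an $n$-dimensional vector space, and write $v^\perp\subset V^*$ for the annihilator of $v\ne0$. We say that a function $f$ on $V^*\setminus0$ has \emph{congruent sections} if there are
\begin{itemize}
\item Euclidean norms on the hyperplanes $v^\perp$, depending smoothly on the direction of $v$, and
\item a function $f_0\not\equiv0$ on $\R^{n-1}\setminus0$,
\end{itemize}
such that for every $v$ some linear isometry $A\colon\R^{n-1}\to v^\perp$ satisfies $f\circ A=f_0$.

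\begin{enumerate}[(a)]
\item\label{A} Let $n\ge3$ and let $F$ be reversible and projectively equivalent to $\nabla$. If every integral is constant on $T_xM\setminus0$, then $f(x,\cdot)$ has congruent sections.
\item\label{B} Let $n\ge3$ and let $f$ be smooth and even on $V^*\setminus0$ and homogeneous of degree $-n-1$. If $f$ has congruent sections, then $f=\pm\sigma^{-(n+1)/2}$ for a positive definite quadratic form $\sigma$.
\item\label{Cc} Let $F$ be a Finsler metric on a closed manifold and $S$ a spray with the same oriented geodesics. Suppose that the eigenvalues of the Jacobi endomorphisms $R_v$ of $S$ have nonpositive real part, and that $R_v$ is invertible for a dense set of vectors in one tangent space. Then every integral is constant.
\item\label{D} Let $\nabla$ be an area-preserving torsion-free connection on a closed surface with $\Ric\le0$ and $\Ric\not\equiv0$. Then every reversible Finsler metric projectively equivalent to $\nabla$ is Riemannian.
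\end{enumerate}

Statement \ref{B} is a version of Banach's problem on normed spaces with mutually isometric hyperplanes, and the ideas in its proof are not ours. For odd $n$ the argument is Gromov's \cite{Gr}; it was used for frame flows in \cite{BG}. For even $n$ we use the degree argument that we recall from the recent solution of the remaining cases by Lu and Yang \cite{LY}. Since $f$ need not be a power of a norm, we give the full proof in Section \ref{S3}. Statement \ref{Cc} is a variant of the classical convexity argument for Jacobi fields. Statement \ref{D} comes from an integral identity in the spirit of Guillemin and Kazhdan \cite{GK}, arranged so that it needs no background metric.

We also use the following facts, which are derived in Section \ref{S2}. Let $\partial_i$ be the derivative along the fibres, $\nabla_i$ the horizontal derivative, and $h_{ij}=\partial_i\partial_jF$. The form $h_v$ is positive definite on $T_xM/\R v$. If $F$ is projectively equivalent to $\nabla$, then so is $F_e(v)=\frac12(F(v)+F(-v))$, and
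\begin{equation}\label{hamel}
\partial_i\nabla_jF=\partial_j\nabla_iF,\qquad v^k\nabla_kh_{ij}=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that every integral is constant on $T_xM\setminus0$. By \ref{A} and \ref{B}, the Crofton density of $F_e$ at $x$ is $\pm\sigma^{-(n+1)/2}$. The transform \eqref{crofton} is equivariant under unimodular linear maps. Hence $F_e|_{T_xM}$ is invariant under the orthogonal group of $\sigma$, and so it is a Euclidean norm $|\cdot|$.

Let $F'$ be any Finsler metric projectively equivalent to $\nabla$, for instance $F$ itself. Let $h$ and $h'$ be the Hessians of $F_e$ and $F'$. By \eqref{hamel}, both are parallel along geodesics, so $\tr(h^{-1}h')$, computed on $TM/\R v$, is an integral. On $T_xM$ it equals $|v|\,\Delta F'$, where $\Delta$ is the Laplacian of $|\cdot|$. Call its constant value $(n-1)\lambda$; then $\lambda>0$. The function $F'-\lambda|v|$ is harmonic on $T_xM\setminus0$ and homogeneous of degree one, so it is linear. This proves (1).

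If every integral is constant, then $F_e=\sqrt g$ on all of $M$ and $\lambda$ does not depend on $x$. Thus $F'=\lambda\sqrt g+\beta$ for a 1-form $\beta$. The first equation in \eqref{hamel} gives $\nabla_j\beta_i=\nabla_i\beta_j$, so $\beta$ is closed. Conversely, scaling and adding a closed form do not change the geodesics.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C} and Theorem \ref{T2}]
If the geodesic flow has a dense orbit, every integral is constant. Under the curvature hypothesis of the corollary the same follows from \ref{Cc}, applied to the geodesic spray of $F$. In both cases Theorem \ref{T1} applies.

In Theorem \ref{T2}, $\det R_v$ is a polynomial in $v$, and it is non-zero on some tangent space. So \ref{Cc} applies to the spray of $\nabla$, and every integral is constant. For $n\ge3$ we conclude by Theorem \ref{T1}. For $n=2$, statement \ref{D} gives $F_e=\sqrt g$, and the last two paragraphs of the preceding proof apply unchanged.
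\end{proof}

The hypotheses cannot simply be dropped.

\begin{example}
The Hilbert metric of a smooth, strongly convex domain is a Douglas metric of flag curvature $-1$. It is reversible, and it is Riemannian only for ellipsoids. So compactness is needed in the curvature statements.

On the product of a closed hyperbolic manifold and a circle there are non-Riemannian reversible Berwald metrics, whose connection is the Levi-Civita connection of the product. So some strictness of the curvature is needed as well.
\end{example}

\begin{example}
Following the example in \cite{Lang}, we show that topology alone gives no restriction on smooth Douglas metrics. Let $\chi\ge0$ be a non-zero smooth even function on the round sphere $S^n$, supported near the two poles. Put
$$F(x,v)=|v|+\int_{\{u\in S^n:\;u\perp x\}}|\langle u,v\rangle|\,\chi(u)\,du .$$
By Busemann's construction \cite{Pog}, the geodesics of $F$ are great circles. Near the north pole, $F$ is the round metric. Form the connected sum with any closed manifold there, and extend the round metric to a Riemannian metric $g$. This gives a reversible metric with the geodesics of $g$.

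At a suitable point of the equator its Crofton density is constant on an open subset of the unit sphere, but not on the whole sphere. So the metric is not Riemannian.
\end{example}

\section{The Crofton density and proof of \ref{A}}\label{S2}

\begin{defn}
For a function $u$ on $TM\setminus0$ or $T^*M\setminus0$, the \emph{horizontal derivative} $\nabla_wu$ is the derivative of $u$ along a parallel field over a curve with initial velocity $w$. It extends to tensor-valued functions and commutes with the fibre derivative $\partial$.
\end{defn}

The geodesics of $\nabla$ are extremals of $F$ exactly when they satisfy the Euler--Lagrange equations of $F$. In normal coordinates at $x$ these read $F_{x^i}=v^jF_{v^ix^j}$, that is,
\begin{equation}\label{rapcsak}
\nabla_iF=v^j\,\partial_i\nabla_jF .
\end{equation}
This equation is linear in $F$ and invariant under $v\mapsto-v$, so $F_e$ solves it too. Applying $\partial_k$ gives
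$$\partial_k\nabla_iF-\partial_i\nabla_kF=v^j\nabla_jh_{ik}.$$
The left side is skew in $i,k$ and the right side is symmetric. Both therefore vanish, which is \eqref{hamel}.

We use two classical facts about smooth even functions on $S^{n-1}$, $n\ge3$; see \cite{Gro,Sch}.
\begin{itemize}
\item The cosine transform $f\mapsto\int|\langle p,\cdot\rangle|f(p)\,dp$ is a continuous linear bijection of this space, with continuous inverse.
\item An even function whose integrals over all great subspheres $S^{n-2}$ vanish is zero.
\end{itemize}

Let $F$ be reversible. The first fact, applied in a local frame of volume one, gives a unique smooth $f$ satisfying \eqref{crofton}. Here $dp$ is the contraction of the volume form of $T_x^*M$ with the radial vector field. The integrand is then invariant under dilations, so the sphere may be replaced by any star-shaped hypersurface. Consequently $f$ does not depend on the frame, and the transform commutes with unimodular linear maps. For a unit vector $v$, differentiating \eqref{crofton} twice gives
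\begin{equation}\label{hess}
\partial_i\partial_kF(v)=2\int_{S^{n-1}\cap v^\perp}p_ip_k\,f(p).
\end{equation}
In particular, $f$ does not vanish identically on any hyperplane.

\begin{proof}[Proof of \ref{A}]
Replacing $\nabla_ab$ by $\nabla_ab+\theta(a)b+\theta(b)a$, for a suitable 1-form $\theta$, we may assume that $\nabla$ preserves the chosen density. This does not change the unparametrized geodesics. Parallel transport is now unimodular, so $\nabla_jF$ is the transform \eqref{crofton} of $\nabla_jf$.

\textbf{Step 1: the sections of $f$ are parallel.}
Apply $\partial_k$ to the first equation in \eqref{hamel}, and use \eqref{hess} for $\nabla_iF$ and $\nabla_jF$. We find that the even function
$$p_k\,(p_i\nabla_jf-p_j\nabla_if)$$
has zero integral over every great subsphere. It therefore vanishes, so the covector $\nabla f(p)$ is a multiple of $p$. In other words,
\begin{equation}\label{parallel}
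\nabla_wf(p)=0\qquad\text{whenever }p(w)=0 .
\end{equation}
Along a geodesic $\gamma$ of $\nabla$ the hyperplanes $\dot\gamma^\perp$ are parallel. By \eqref{parallel}, parallel transport preserves the restriction of $f$ to them.

\textbf{Step 2: a parallel norm.}
The form $h_v$ on $T_xM/\R v$ induces a Euclidean norm on the dual space $v^\perp$. Rescale this norm so that the mean value of $f^2$ over its unit sphere is $1$. This is possible in exactly one way, because $f$ has non-zero degree and does not vanish identically on $v^\perp$.

The resulting norm $\|\cdot\|_v$ depends smoothly on $v$ and only on its direction. By \eqref{hamel} and Step 1, it is parallel along geodesics.

\textbf{Step 3: the integrals.}
Let $\mathcal O_v$ be the set of linear isometries $\R^{n-1}\to(v^\perp,\|\cdot\|_v)$, with its Haar probability measure. Fix $v_0\in T_xM\setminus0$ and $A_0\in\mathcal O_{v_0}$, and put $f_0=f\circ A_0$. Write $(\cdot,\cdot)$ for the $L^2$ product on $S^{n-2}$ with the probability measure. For $N\in\mathbb N$ and $v\in TM\setminus0$ define
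$$I_N(v)=\int_{\mathcal O_v}\big(1+(f\circ A,f_0)\big)^N\,dA .$$
These functions are smooth and homogeneous of degree $0$. By Steps 1 and 2 they are integrals.

All the functions $f\circ A$ have $L^2$ norm $1$. So the integrand is nonnegative, and
$$\lim_{N\to\infty}I_N(v)^{1/N}=1+\max_{A\in\mathcal O_v}(f\circ A,f_0).$$
At $v_0$ the limit is $2$. If all $I_N$ are constant on $T_xM\setminus0$, it is $2$ for every $v\in T_xM\setminus0$. Then for each such $v$ some $A\in\mathcal O_v$ has $(f\circ A,f_0)=1$. The equality case of the Cauchy--Schwarz inequality gives $f\circ A=f_0$ on the unit sphere, and hence everywhere by homogeneity.
\end{proof}

\section{Congruent sections and proof of \ref{B}}\label{S3}

Identify $V$ and $V^*$ with $\R^n$ by an auxiliary inner product. The hyperplanes $v^\perp$, for $v\in S^{n-1}$, then form a bundle isomorphic to $TS^{n-1}$.

\begin{proof}[Proof of \ref{B}]
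Let $G\subset O(n-1)$ be the compact group of all $B$ with $f_0\circ B=f_0$. Let $\mathcal O\to S^{n-1}$ be the principal $O(n-1)$-bundle of linear isometries $\R^{n-1}\to v^\perp$ for the given norms.

The map $A\mapsto f\circ A$ from $\mathcal O$ to $L^2(S^{n-2})$ is smooth and equivariant. Its values lie in the orbit of $f_0$, which is a compact embedded copy of $O(n-1)/G$. By equivariance the map is a submersion onto this orbit, even when restricted to a fibre of $\mathcal O$. Hence
$$\mathcal P=\{A\in\mathcal O: f\circ A=f_0\}$$
is a smooth principal $G$-bundle over $S^{n-1}$. Let $\tau\colon S^{n-2}\to G$ be its clutching map. Since $n\ge3$, we may assume that $\tau$ takes values in the identity component $G^0$.

We claim that $f_0$ has no zeros and that $|f_0|^{-2/(n+1)}$ is a quadratic form.

\textbf{Odd $n$.}
Fix $y\in S^{n-2}$. Suppose that the map $z\mapsto\tau(z)y$ from $S^{n-2}$ to itself is not onto. Then it is null-homotopic, and $TS^{n-1}$ has a nowhere vanishing section. This is impossible on an even-dimensional sphere. So $G$ is transitive on $S^{n-2}$, and $f_0$ is a non-zero constant there. The claim follows.

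\textbf{Even $n$.}
The homotopy groups of a compact connected Lie group in positive even degrees are finite \cite{Se}. So $[\tau]\in\pi_{n-2}(G^0)$ has finite order $d\ge1$. Let $\varphi\colon S^{n-1}\to S^{n-1}$ be a smooth map of degree $d$. The bundle $\varphi^*\mathcal P$ is trivial. Hence there is a smooth family of linear isomorphisms
$$A(z)\colon\R^{n-1}\to\varphi(z)^\perp,\qquad f(A(z)y)=f_0(y),\qquad z\in S^{n-1}.$$

For $y\ne0$ put $\Phi_y(z)=A(z)y$. This vector is non-zero and orthogonal to $\varphi(z)$. So $\Phi_y/|\Phi_y|$ is homotopic to $\varphi$ and has degree $d$.

For $k=0$ and $k=2$ consider the continuous $(n-1)$-form on $\R^n\setminus0$
$$\Omega_k=|f(p)|^{\frac{n+k}{n+1}}\,|p|^k\sum_{i=1}^n(-1)^{i-1}p_i\,dp_1\wedge\dots\wedge\widehat{dp_i}\wedge\dots\wedge dp_n .$$
It is invariant under dilations and vanishes on the radial field. It is therefore the pull-back of its restriction to $S^{n-1}$, whose integral $c_k$ is positive. The degree formula gives
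$$\int_{S^{n-1}}\Phi_y^*\Omega_k=d\,c_k\ne0 .$$

On the other hand, $f\circ\Phi_y$ is the constant $f_0(y)$. So the same integral equals $|f_0(y)|^{\frac{n+k}{n+1}}P_k(y)$, where
$$P_k(y)=\int_{S^{n-1}}|A(z)y|^k\,\det\Big(Ay,\frac{\partial A}{\partial z^1}y,\dots,\frac{\partial A}{\partial z^{n-1}}y\Big)\,dz^1\cdots dz^{n-1}$$
is a polynomial in $y$. It follows that $f_0$ has no zeros. It also follows that $q=|f_0|^{-2/(n+1)}$ satisfies
$$q^{n/2}=\frac{P_0}{d\,c_0},\qquad q^{n/2+1}=\frac{P_2}{d\,c_2}.$$
Thus $q$ is a rational function, and one of its positive integer powers is a polynomial. By unique factorization $q$ is itself a polynomial. It is homogeneous of degree two, which proves the claim.

In both cases $f$ has no zeros, so it has constant sign. The function $\sigma=|f|^{-2/(n+1)}$, extended by $\sigma(0)=0$, restricts to a positive definite quadratic form on every hyperplane. As $n\ge3$, any two vectors lie in a common hyperplane. So $\sigma$ satisfies the parallelogram law, and hence it is a quadratic form.
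\end{proof}

\section{Nonpositive curvature and proof of \ref{Cc}}\label{S4}

Let $S=v^i\partial_{x^i}-2G^i\partial_{v^i}$ be a spray, and put $G^i_j=\partial_jG^i$.

\begin{defn}
The \emph{horizontal derivative} of $S$ is $\nabla_j=\partial_{x^j}-G^i_j\partial_{v^i}$. The \emph{dynamical derivative} of a vector field $J$ along a geodesic is $(J')^i=\dot J^i+G^i_jJ^j$; it extends to tensors in the usual way. The \emph{Jacobi endomorphism} $R_v$ is defined by the equation $J''+R_vJ=0$ for variations through geodesics.
\end{defn}

We have $R_vv=0$, and we regard $R_v$ as acting on $T_xM/\R v$. For the spray of a connection this is the operator in Theorem \ref{T2}. For the spray of a Finsler metric, its eigenvalues are flag curvatures multiplied by $F(v)^2$.

If $F$ has the same oriented geodesics as $S$, its Hessian satisfies the Helmholtz conditions \cite{CMS}:
\begin{equation}\label{helmholtz}
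h'=0,\qquad h_v(R_va,b)=h_v(a,R_vb).
\end{equation}

\begin{proof}[Proof of \ref{Cc}]
By \eqref{helmholtz}, $R_v$ is self-adjoint for $h_v$. The hypothesis therefore says that it is negative semidefinite.

Let $I$ be an integral, and put $\xi=\partial I$ and $\eta=\nabla I$. Both covectors lie in $v^\perp$: the first by homogeneity, the second because $SI=0$. For every Jacobi field $J$, the quantity $\eta(J)+\xi(J')$ is the derivative of $I$ along a variation through geodesics. So it is constant along the geodesic. The values $J$ and $J'$ at one time are arbitrary, and differentiating gives
$$\xi'=-\eta,\qquad \eta'=R_v^*\xi .$$

Let $h^{-1}$ be the inner product on $v^\perp$ dual to $h_v$. The function $\Theta=-h^{-1}(\xi,\eta)$ is homogeneous of degree $0$, and by \eqref{helmholtz}
$$S\Theta=h^{-1}(\eta,\eta)-h^{-1}(\xi,R_v^*\xi).$$
Both terms on the right are nonnegative.

On functions of degree $0$, the spray $S$ acts in the same way as the geodesic spray of $F$. The latter preserves the Liouville measure on the compact manifold $\{F=1\}$. So $S\Theta$ has integral zero there, and we conclude that $\eta=0$ and $R_v^*\xi=0$ everywhere.

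On the distinguished tangent space, $\xi$ then vanishes on a dense set, so $I$ is constant on that fibre. Since $\eta=0$, the function $I$ is also constant along horizontal curves. Every non-zero vector is joined to that fibre by a horizontal curve, so $I$ is constant.
\end{proof}

\section{Surfaces and proof of \ref{D}}\label{S5}

For $n=2$ the hyperplanes are lines, and Section \ref{S2} yields no integrals. We use an invariant pairing instead.

Let $V$ be a plane with an area form $\epsilon$, and put $v^\flat=\epsilon(v,\cdot)$. Let $Q$ be smooth and even on $V\setminus0$ and homogeneous of degree two. Its third derivative is symmetric and is annihilated by $v$. Hence
$$\partial^3Q=\mathcal M_Q\;v^\flat\otimes v^\flat\otimes v^\flat$$
for a function $\mathcal M_Q$ of degree $-4$. This function vanishes exactly when $Q$ is a quadratic form.

\begin{defn}
For two such functions put $\omega(Q_1,Q_2)=\oint Q_1\,\mathcal M_{Q_2}\;\epsilon(v,dv)$, where the integral is taken once around the origin in the positive direction.
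\end{defn}

The integrand is invariant under dilations, so $\omega$ is invariant under $SL(V)$. Choose a basis with $\epsilon(e_1,e_2)=1$, and write $Q=r^2q(\theta)$ in the corresponding polar coordinates. Expanding $Q(1,t)=(1+t^2)\,q(\arctan t)$ shows that $\mathcal M_Q=q'''+4q'$ on the unit circle. So
$$\omega(Q_1,Q_2)=\int_0^{2\pi}q_1\,(q_2'''+4q_2')\,d\theta .$$
This is the Gelfand--Fuks cocycle, and it is skew-symmetric. We need two identities.

First, $q$ is $\pi$-periodic, so
\begin{equation}\label{id1}
\omega(Q,\partial_\theta Q)=\int_0^{2\pi}\big(q''^2-4q'^2\big)\,d\theta\ \ge\ 0 .
\end{equation}

Second, let $\phi=\sum\phi_ke^{ik\theta}$ be a real function on the unit circle that changes sign under $v\mapsto-v$, so that only odd $k$ occur. Then
\begin{equation}\label{id2}
\omega(\phi\cos\theta,\phi\sin\theta)=-3\pi\sum_k(k^2-1)|\phi_k|^2\ \le\ 0 ,
\end{equation}
with equality only if $\phi$ is the restriction of a linear form. To see this, put $\zeta=\phi e^{i\theta}$ and extend $\omega$ bilinearly. Then
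$$2i\,\omega(\phi\cos\theta,\phi\sin\theta)=\omega(\bar\zeta,\zeta)=2\pi i\sum_k(k+1)\big(4-(k+1)^2\big)|\phi_k|^2 .$$
Since $|\phi_k|=|\phi_{-k}|$, only the even part $3(1-k^2)$ of the coefficient contributes.

\begin{proof}[Proof of \ref{D}]
Passing to the orientation cover, we may assume that $\nabla$ preserves an area form $\epsilon$. Then $\Ric$ is symmetric, and
$$R(a,b)c=\Ric(b,c)\,a-\Ric(a,c)\,b .$$

Let $F$ be reversible and projectively equivalent to $\nabla$. Its Hessian can be written as
$$h=Q^{-3/2}\,v^\flat\otimes v^\flat,$$
where $Q$ is positive, even and homogeneous of degree two. By \eqref{hamel} we have $\nabla_vQ(v)=0$. Hence
$$\nabla_wQ(v)=\phi(v)\,\epsilon(w,v)$$
for a smooth odd function $\phi$ of degree one.

Consider the 1-form $\alpha(w)=\omega(Q,\nabla_wQ)$ on the surface. Parallel transport preserves $\epsilon$, and therefore $\omega$. For a basis with $\epsilon(e_1,e_2)=1$ this gives
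\begin{equation}\label{bochner}
d\alpha(e_1,e_2)=2\,\omega(\nabla_{e_1}Q,\nabla_{e_2}Q)-\omega\big(Q,\ \partial Q(R(e_1,e_2)v)\big).
\end{equation}
Neither term depends on the choice of such a basis. We show that both contributions to the right side are nonpositive.

On the unit circle, $\nabla_{e_1}Q=\phi\sin\theta$ and $\nabla_{e_2}Q=-\phi\cos\theta$. So the first term equals $2\,\omega(\phi\cos\theta,\phi\sin\theta)$, which is nonpositive by \eqref{id2}.

Suppose that $\Ric$ is negative definite at the point. Choose the basis so that $\Ric(e_i,e_j)=K\delta_{ij}$ with $K<0$. The vector field $v\mapsto R(e_1,e_2)v$ is then $-K\partial_\theta$. So the second contribution is $K\,\omega(Q,\partial_\theta Q)$, which is nonpositive by \eqref{id1}. For fixed $Q$ this contribution is linear in $\Ric$. By continuity it is also nonpositive when $\Ric$ is only negative semidefinite.

By Stokes' theorem the integral of $d\alpha$ is zero. Hence the first term in \eqref{bochner} vanishes everywhere, and $\phi$ is linear on every tangent plane. Then each $\nabla_wQ$ is a quadratic form, which means that
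$$\nabla\mathcal M_Q=0 .$$

Take a point at which $\Ric\ne0$. There the parallel function $\mathcal M_Q$ is invariant under the flow of the linear vector field $R(e_1,e_2)v$. There are two cases.
\begin{itemize}
\item If $\Ric$ is definite, this flow is a rotation in a suitable basis. So $q'''+4q'$ is constant, and it is zero because its mean is zero.
\item If $\Ric$ has rank one, the flow is a non-trivial shear. All orbits outside one line go to infinity, where $\mathcal M_Q$ tends to zero.
\end{itemize}
In both cases $\mathcal M_Q$ vanishes over this point. Being parallel, it vanishes everywhere.

Thus $Q$ is a positive definite quadratic form on each tangent plane. Put $g=(\det Q)^{-2}Q$, with the determinant taken with respect to $\epsilon$. The Hessian of $\sqrt g$ is
$$\det g\cdot g(v,v)^{-3/2}\,v^\flat\otimes v^\flat=Q^{-3/2}\,v^\flat\otimes v^\flat=h .$$
So $F-\sqrt g$ is linear on each tangent plane. It is also even, and therefore zero.
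\end{proof}

\end{document}
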